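\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{Exponentiating Hurwitz-Hodge Integrals\\ without Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavalieri used localization to show that the integrals of
$\lambda_g\lambda_j\psi^{g-j-1}$ over spaces of admissible covers with two
points of full ramification are the coefficients of an exponential. We give a
short proof of this theorem. Writing one $\psi$ class as a sum of boundary
divisors yields the differential equation of the exponential directly.
Cavalieri's second theorem follows by extracting a coefficient.

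We also compute the series in the exponent, which the original paper takes
from the literature. It is determined by Mumford's relation and one Hurwitz
number in each genus.
\end{abstract}

\section*{Introduction}

\subsection{Informal Overview}

Let $\A_g$ be the space of genus $g$, degree $d$ admissible covers of a
rational curve, fully ramified over two points $0,\infty$ and simply ramified
over $2g$ further points. It has dimension $2g-1$. We study the numbers
\[
D_i^g:=\int_{\A_g}\lambda_g\,\lambda_{g-i}\,\psi^{i-1},
\]
where $\psi$ is the cotangent line class of the target at $\infty$.

The main theorem of \cite{Cav06} expresses all of them in terms of the numbers
$D_1^g$. Our argument is the following. The class $\psi$ is a sum of divisors
on which the target breaks between $0$ and $\infty$. In the presence of
$\lambda_g$, the only contributing covers consist of two smaller covers of the
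same kind, joined at a single node. The half containing $0$ carries no $\psi$
class, so it can only contribute some $D_1^h$. The other half contributes
$D_{i-1}^{g-h}$. For the generating functions this says
\[
\D_i'=d\,\D_1'\,\D_{i-1},
\]
and the theorem follows by integrating.

\subsection{History and Connections}

Theorems \ref{thm:d} and \ref{thm:v} below are due to Cavalieri \cite{Cav06},
whose proof is the only one we know in the literature. It passes to covers of
a parametrized line and localizes a family of auxiliary integrals there. This
produces an alternating quadratic relation among $\D_0,\dots,\D_i$, against
which the formula is checked. A second localization and two lemmas on
partitions give Theorem \ref{thm:v}. Both that proof and ours use the behavior
of covers and of the Hodge bundle at a node. Ours replaces the remaining steps
by one divisor relation on $\Mbar_{0,n}$.

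That relation is the genus zero topological recursion relation \cite{Wit91},
and the idea of applying it on the target is not ours. It is a standard way to
remove target $\psi$ classes in the rubber calculus of relative invariants
(\cite[\S1.5]{MP06}, \cite{OP10}). Bryan, Graber and Pandharipande
\cite[Appendix]{BGP05} use genus zero relations and degeneration to compute
Hodge integrals on spaces of triple covers. What we observe is that, for the
integrals $D_i^g$, a single application closes the recursion.

The closed form of $\D_1$ (Theorem \ref{thm:init}) was obtained by Bryan and
Pandharipande \cite[Theorem 6.5]{BP04}, from a Grothendieck-Riemann-Roch
computation in degree two \cite{FP00} and work of Looijenga \cite{Loo95}.
Bertram, Cavalieri and Todorov \cite{BCT06} derived it again from Theorem
\ref{thm:d}, a further localization, and Cavalieri's evaluation of the
Calabi-Yau cap. We also start from Theorem \ref{thm:d}, and then study the
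kernel of the evaluation of differentials at a point. Mumford \cite{Mum83}
used this kernel over the moduli of smooth curves. Here it remains a vector
bundle on the whole compactification. The case $g=1$, $d=3$ of this fact is
implicit in the computation of $B_1$ in \cite[Appendix]{BGP05}.

\subsection{The Theorems}

Fix $d\geq2$. (For $d=1$ the spaces $\A_g$, $g\geq1$, are empty and all
statements are trivial.) We set $\lambda_j=0$ for $j<0$, so that $D_i^g=0$
for $g<i$, and define
\[
\D_0:=\frac1d,\qquad
\D_i(u):=\sum_{g\geq i}D_i^g\,\frac{u^{2g}}{(2g)!}\quad(i\geq1).
\]

\begin{theorem}\label{thm:d}
For every $i\geq1$,
\[
\boxed{\ \D_i(u)=\frac{d^{i-1}}{i!}\,\D_1(u)^i.\ }
\]
\end{theorem}

One can instead group the integrals by the index of the second Hodge class.
Put $V_j^g:=D_{g-j}^g$ for $g>j\geq0$, together with $V_0^0:=1/d$ and
$V_j^j:=0$ for $j>0$, and let
\[
\V_j(u):=\sum_{g\geq j}V_j^g\,\frac{u^{2g}}{(2g)!}.
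\]

\noindent\textbf{Notation:} Define $\Upsilon_n$ by
$\D_1(u)=\sum_{n\geq0}\Upsilon_nu^{2n+2}$. For a partition $\eta$ with $m_n$
parts equal to $n$, write $\ell(\eta)=\sum m_n$, $\Aut(\eta)=\prod m_n!$ and
$\Upsilon^\eta=\prod\Upsilon_n^{m_n}$.

\begin{theorem}\label{thm:v}
For every $j\geq0$,
\[
\boxed{\ \V_j(u)=u^{2j}e^{d\Upsilon_0u^2}\sum_{\eta\vdash j}
u^{2\ell(\eta)}d^{\ell(\eta)-1}\frac{\Upsilon^\eta}{\Aut(\eta)}.\ }
\]
\end{theorem}

\noindent\textbf{Remark:} We have $\Upsilon_n=V_n^{n+1}/(2n+2)!$. In
\cite{Cav06} the $\Upsilon_n$ are described as the coefficients of $\D_1$, but
their definition is printed without the factorial. The coefficient of $u^2$ in
$\V_0$ shows that it must be included.

\begin{theorem}\label{thm:init}
\[
\boxed{\ \D_1(u)=\ln\frac{d\sin(u/2)}{\sin(du/2)}.\ }
\]
\end{theorem}

Theorems \ref{thm:d} and \ref{thm:init} together give the remaining result of
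\cite{Cav06}.

\begin{corollary}
\[
\frac1d+\sum_{g\geq1}\frac{u^{2g}}{(2g)!}
\int_{\A_g}\frac{\lambda_g\,c(\E)}{1-\psi}
=\sum_{i\geq0}\D_i(u)=\frac1d\,e^{d\D_1(u)}
=\frac{d^{d-1}\sin^d(u/2)}{\sin^d(du/2)}.
\]
\end{corollary}

\subsection{Plan of the Paper}

\begin{itemize}
\item Section \ref{sec:adm} states the standard facts that we use and
describes the relevant boundary divisors.
\item Sections \ref{sec:d} and \ref{sec:v} prove Theorems \ref{thm:d} and
\ref{thm:v}.
\item Section \ref{sec:init} proves Theorem \ref{thm:init}. Nothing before it
depends on it.
\end{itemize}

\section{Admissible Covers}\label{sec:adm}

\subsection{Basic Definitions and Notation}

We work over $\mathbb{C}$, with rational coefficients. For $g\geq1$, a point
of $\A_g$ is a finite map $f:C\to X$ of degree $d$ from a nodal curve to a
stable genus zero curve $(X,b_1,\dots,b_{2g},0,\infty)$, such that:
\begin{itemize}
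\item $f$ is simply ramified over each $b_k$, fully ramified over $0$ and
$\infty$, and \'etale over all other smooth points;
\item the nodes of $C$ are the preimages of the nodes of $X$, and the two
branches at a node of $C$ map to the two branches of $X$ with the same
ramification index.
\end{itemize}
Full ramification forces $C$ to be connected, and its genus is $g$ by the
Riemann-Hurwitz formula. As in \cite{Cav06}, $\A_g$ denotes the normalization
of the Harris-Mumford stack of such covers. We need two foundational facts
(\cite[\S4]{HM82}, \cite[\S\S3--4]{ACV03}).

\begin{description}
\item[(A1)] $\A_g$ is a smooth proper Deligne-Mumford stack, and the target
map $t:\A_g\to\Mbar_{0,2g+2}$ is flat and quasi-finite.
\item[(A2)] Suppose that $X$ has one node and $C$ has a single node above it.
Then the Harris-Mumford stack is smooth at $f$, so normalizing changes nothing
there. One of its local coordinates is the smoothing parameter $a$ of the node
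of $C$. Near this node the universal cover is
\[
e_1e_2=a,\qquad x_1=e_1^d,\quad x_2=e_2^d,
\]
so the smoothing parameter $x_1x_2$ of $X$ pulls back to $a^d$.
\end{description}

\subsection{The boundary}

For a nonempty proper subset $S\subset\{1,\dots,2g\}$, let
$\Delta_S\subset\Mbar_{0,2g+2}$ be the divisor on which a node separates $0$
and the points $b_k$, $k\in S$, from the other markings.

If $|S|=2h$, there is a gluing map
\[
\gamma_S:\A_h\times\A_{g-h}\longrightarrow\A_g,
\]
which attaches the first cover over $\infty$ to the second over $0$, and
labels the simple branch points of the first by $S$. (Gluing defines a map to
the Harris-Mumford stack. It lifts to the normalization because its source is
smooth and its generic points land in the locus described in (A2).)

\begin{lemma}\label{lem:bdry}
Modulo cycles supported on covers whose source has a non-separating node,
\[
t^*[\Delta_S]=
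\begin{cases}
d\,(\gamma_S)_*[\A_h\times\A_{g-h}]&\text{if }|S|=2h,\\
0&\text{if }|S|\text{ is odd.}
\end{cases}
\]
\end{lemma}

\begin{proof}
By (A1), at a general point of any component of $t^{-1}(\Delta_S)$ the target
has exactly two components. Their preimages $C_0$ and $C_\infty$ are smooth.
They are also connected, since each contains a point of full ramification. If
they meet more than once, then $C$ has a non-separating node, as do all its
degenerations.

Otherwise they meet in one point, where both are fully ramified.
Riemann-Hurwitz then gives $|S|=2h$, where $h$ is the genus of $C_0$, and the
cover lies in the image of $\gamma_S$. Cutting at the node recovers the two
halves, and an automorphism of the cover is a pair of automorphisms of the
halves. So $\gamma_S$ has degree one onto its image. By (A2), this image
appears in $t^*[\Delta_S]$ with multiplicity $d$.
\end{proof}

\subsection{Tautological Classes}

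Let $\E$ be the Hodge bundle on $\A_g$, with fiber $H^0(C,\omega_C)$, and let
$\lambda_j=c_j(\E)$. Its standard properties are these \cite{Mum83}.
\begin{description}
\item[(H1)] $\gamma_S^*\E$ is the direct sum of the Hodge bundles of the two
factors.
\item[(H2)] $\lambda_g$ vanishes on families of curves with a non-separating
node, where the residue gives a trivial quotient of $\E$ after a finite base
change.
\item[(H3)] $c(\E)\,c(\E^\vee)=1$. This is Mumford's relation, which we use
only in Section~\ref{sec:init}.
\end{description}

Let $\psi_\infty$ be the cotangent line class at $\infty$ on $\Mbar_{0,2g+2}$,
and $\psi=t^*\psi_\infty$. Then $\gamma_S^*\psi$ is the class $\psi$ of the
second factor. The topological recursion relation (\cite{Wit91}; see also
\cite[\S4.2]{LZ03}) says that $\psi_\infty$ is the sum of the boundary
divisors separating $\infty$ from two chosen markings. Choosing $0$ and $b_1$,
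it reads
\begin{equation}\label{eq:trr}
\psi_\infty=\sum_{1\in S\subsetneq\{1,\dots,2g\}}[\Delta_S].
\end{equation}

\section{Theorem 1}\label{sec:d}

Let $i\geq2$, and replace one factor $\psi$ in $D_i^g$ using \eqref{eq:trr}.
By Lemma \ref{lem:bdry} and (H2), only sets $S$ of even size $2h$ contribute.
There are $\binom{2g-1}{2h-1}$ such sets containing $1$. By (H1), each of them
contributes
\[
d\sum_{m+n=g-i}\ \int_{\A_h}\lambda_h\lambda_m\
\int_{\A_{g-h}}\lambda_{g-h}\lambda_n\psi^{i-2}.
\]
Since $\dim\A_h=2h-1$, only the term $m=h-1$, $n=(g-h)-(i-1)$ survives. Hence
\begin{equation}\label{eq:rec}
D_i^g=d\sum_{h=1}^{g-1}\binom{2g-1}{2h-1}D_1^h\,D_{i-1}^{g-h}.
\end{equation}
Multiplying by $u^{2g-1}/(2g-1)!$ and summing over $g$, we get
\[
\boxed{\ \D_i'=d\,\D_1'\,\D_{i-1}.\ }
\]
The theorem is trivial for $i=1$. If it holds for $i-1$, then
$\D_i'=\frac{d^{i-1}}{(i-1)!}\D_1^{\,i-1}\D_1'$. As $\D_i(0)=\D_1(0)=0$,
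integration gives the theorem for $i$.\qed

\section{Theorem 2}\label{sec:v}

Introduce a variable $s$ to record the index $j=g-i$. The definitions and
Theorem \ref{thm:d} give
\[
\sum_{j\geq0}s^{2j}\V_j(u)
=\sum_{i\geq0}s^{-2i}\D_i(su)
=\frac1d\exp\bigl(d\,s^{-2}\D_1(su)\bigr)
=\frac1d\prod_{n\geq0}\exp\bigl(d\,\Upsilon_ns^{2n}u^{2n+2}\bigr).
\]
The factor with $n=0$ is $e^{d\Upsilon_0u^2}$. A term of the remaining product
is obtained by choosing the $m_n$-th term of the $n$-th exponential for each
$n\geq1$, that is, by choosing a partition $\eta$. If $\eta\vdash j$, this
term is
\[
s^{2j}\,u^{2j+2\ell(\eta)}\,d^{\ell(\eta)}\,\frac{\Upsilon^\eta}{\Aut(\eta)}.
\]
Taking the coefficient of $s^{2j}$ proves the theorem.\qed

\section{Theorem 3}\label{sec:init}

\subsection{Geometry}

Let $p\in C$ be the point over $\infty$, and let $L$ be the line bundle on
$\A_g$ with fiber $T_p^*C$. Since $f$ has ramification index $d$ at $p$, the
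class $\phi:=c_1(L)$ equals $\psi/d$.

\begin{lemma}\label{lem:surj}
Evaluation at $p$ is a surjection $\E\to L$ on all of $\A_g$.
\end{lemma}

\begin{proof}
Let $Y$ be the component of $X$ containing $\infty$. By full ramification,
$R=f^{-1}(Y)$ is a smooth connected curve. We need a section of $\omega_C$
that does not vanish at $p\in R$.

If $R$ has positive genus, take a holomorphic form on $R$ that is nonzero at
$p$, and extend it by zero. If $R$ is rational and lies on a cycle of the dual
graph, take a section of $\omega_C$ whose only poles are at the nodes of that
cycle, with residues $\pm1$. On $R$ it has exactly two simple poles, and hence
no zeros.

It remains to exclude the case in which $R$ is rational and all nodes on $R$
are separating. Each node $y\in Y$ attaches a subtree $Z_y$ of $X$ to $Y$. In
this case:
\begin{quote}
$(*)$ Every connected component of $f^{-1}(Z_y)$ meets $R$ exactly once, so
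its degree over $Z_y$ is the ramification index of $R\to Y$ at that point.
\end{quote}
Let $y_0\in Y$ be the marking $0$ if it lies on $Y$, and otherwise the node
with $0\in Z_{y_0}$. In the latter case $f^{-1}(Z_{y_0})$ is connected. Either
way, $R\to Y$ is fully ramified over $y_0$. It is also fully ramified over
$\infty$, and $R$ is rational, so by Riemann-Hurwitz it is unramified
elsewhere.

By stability, $Y$ has a third special point $y$. As $R\to Y$ is unramified
there, $y$ is a node, and by $(*)$ every connected component of $f^{-1}(Z_y)$
has degree one. But $Z_y$ contains a marking, necessarily some $b_k$, and $f$
ramifies over it. This is a contradiction.
\end{proof}

The kernel $F$ of $\E\to L$ is therefore a vector bundle of rank $g-1$, with
$c(F)=c(\E)/(1+\phi)$. Thus
\[
\lambda_g=\phi\,c_{g-1}(F),\qquad
c_{g-1}(F)=\sum_{i=1}^g(-\phi)^{i-1}\lambda_{g-i}.
\]
By (H3), $c(F)c(F^\vee)=1/(1-\phi^2)$. The part of degree $2g-2$ of this
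identity is $(-1)^{g-1}c_{g-1}(F)^2=\phi^{2g-2}$. It follows that
\[
\lambda_g\sum_{i=1}^g(-\phi)^{i-1}\lambda_{g-i}
=\phi\,c_{g-1}(F)^2=(-1)^{g-1}\phi^{2g-1}.
\]
Since $\int_{\Mbar_{0,2g+2}}\psi_\infty^{2g-1}=1$, the integral of
$\psi^{2g-1}$ over $\A_g$ is the Hurwitz number $H_g:=\deg t$. Integrating, we
find
\begin{equation}\label{eq:hur}
\boxed{\ \sum_{i=1}^g(-d)^{1-i}D_i^g=(-1)^{g-1}d^{1-2g}H_g.\ }
\end{equation}

\subsection{Combinatorics}

The value of $H_g$ is known (see \cite{GJV05}), and we recall the computation.
The integer $d!\,H_g$ counts the factorizations of the identity in $S_d$ into
$2g$ transpositions followed by two $d$-cycles. Frobenius' formula gives
\[
H_g=\frac1{d^2}\sum_{\mu\vdash d}\chi_\mu(\sigma)^2\,c_\mu^{2g},
\]
where $\sigma$ is a $d$-cycle and $c_\mu$ is the scalar by which the sum of
all transpositions acts on the irreducible representation $\mu$. This scalar
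is the sum of the contents of $\mu$. Moreover $\chi_\mu(\sigma)=\pm1$ for the
hooks $\mu=(d-r,1^r)$, $0\leq r\leq d-1$, and $\chi_\mu(\sigma)=0$ otherwise
\cite[\S I.7]{Mac95}. The contents of a hook add up to $dk_r$, where
$k_r=\frac{d-1}2-r$. Therefore
\[
H_g=d^{2g-2}\sum_{r=0}^{d-1}k_r^{2g}.
\]

Now multiply \eqref{eq:hur} by $u^{2g}/(2g)!$ and sum over $g\geq1$. By
Theorem \ref{thm:d}, the left side becomes $1-e^{-\D_1(u)}$. The right side
becomes
\[
\frac1d\sum_{r=0}^{d-1}\bigl(1-\cos(k_ru)\bigr)
=1-\frac{\sin(du/2)}{d\sin(u/2)}.
\]
Equating the two proves Theorem \ref{thm:init}.\qed

\medskip
\noindent\textbf{Remark:} For $d=2$ we have $H_g=1/2$. Relations
\eqref{eq:hur}, \eqref{eq:rec} and \eqref{eq:hur} give in turn $D_1^1=1/4$,
$D_2^2=3/8$ and $D_1^2=1/8$. This agrees with
$-\ln\cos(u/2)=u^2/8+u^4/192+\cdots$.

\begin{thebibliography}{BGP05}

\bibitem[ACV03]{ACV03}
D. Abramovich, A. Corti and A. Vistoli.
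Twisted bundles and admissible covers.
\emph{Comm. Algebra} 31 (2003), 3547--3618.

\bibitem[BCT06]{BCT06}
A. Bertram, R. Cavalieri and G. Todorov.
Evaluating tautological classes using only Hurwitz numbers.
arXiv:math/0608656.

\bibitem[BGP05]{BGP05}
J. Bryan, T. Graber and R. Pandharipande.
The orbifold quantum cohomology of $\mathbb{C}^2/\mathbb{Z}_3$ and
Hurwitz-Hodge integrals.
arXiv:math/0510335.

\bibitem[BP04]{BP04}
J. Bryan and R. Pandharipande.
The local Gromov-Witten theory of curves.
arXiv:math/0411037.

\bibitem[Cav06]{Cav06}
R. Cavalieri.
Generating functions for Hurwitz-Hodge integrals.
arXiv:math/0608590.

\bibitem[FP00]{FP00}
C. Faber and R. Pandharipande.
Logarithmic series and Hodge integrals in the tautological ring (with an
appendix by D. Zagier).
\emph{Michigan Math. J.} 48 (2000), 215--252.

\bibitem[GJV05]{GJV05}
I. Goulden, D. Jackson and R. Vakil.
Towards the geometry of double Hurwitz numbers.
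\emph{Adv. Math.} 198 (2005), 43--92.

\bibitem[HM82]{HM82}
J. Harris and D. Mumford.
On the Kodaira dimension of the moduli space of curves.
\emph{Invent. Math.} 67 (1982), 23--86.

\bibitem[LZ03]{LZ03}
S. Lando and D. Zvonkine.
Counting ramified coverings and intersection theory on spaces of rational
functions I.
arXiv:math/0303218.

\bibitem[Loo95]{Loo95}
E. Looijenga.
On the tautological ring of $M_g$.
\emph{Invent. Math.} 121 (1995), 411--419.

\bibitem[Mac95]{Mac95}
I. G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}, second edition.
Oxford University Press, 1995.

\bibitem[MP06]{MP06}
D. Maulik and R. Pandharipande.
A topological view of Gromov-Witten theory.
\emph{Topology} 45 (2006), 887--918.

\bibitem[Mum83]{Mum83}
D. Mumford.
Towards an enumerative geometry of the moduli space of curves.
In \emph{Arithmetic and Geometry II}, Birkh\"auser, 1983, 271--328.

\bibitem[OP10]{OP10}
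A. Okounkov and R. Pandharipande.
The local Donaldson-Thomas theory of curves.
\emph{Geom. Topol.} 14 (2010), 1503--1567.

\bibitem[Wit91]{Wit91}
E. Witten.
Two-dimensional gravity and intersection theory on moduli space.
\emph{Surveys in Differential Geometry} 1 (1991), 243--310.

\end{thebibliography}

\end{document}
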